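# The random neighbour model for yielding in the limit of infinite size

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the fibre bundle model of Dalton, Petri and Pontuale, in which a broken fibre divides its load among $k$ randomly chosen survivors. For exponential thresholds and every $k\ge2$, we prove that the internal loads obey a closed kinetic equation, and that the yield stress converges to the stress at which its solution becomes singular. The load distribution, which appears exponential in simulations, has the tail $\exp[-\Theta(x\,k^{\log^*x})]$ under equal sharing and $\exp[-x(\frac12\log^*x+O(1))]$ under random sharing, where $\log^*$ is the iterated logarithm. The avalanche exponents, including that of the cut-off, are exactly mean field already at $k=2$. For arbitrary continuous thresholds, the strength remains positive whenever $k\ge2$. For $k=1$ and a wide class of thresholds it vanishes as $I/\ln N$, with $I$ explicit. Absence of spatial correlation therefore does not suffice for finite strength.

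## 1. Introduction

A system whose parts pass on their burden when they fail may settle down or collapse, depending on where that burden goes. Fibre bundles are the standard setting for this question. Under global load sharing, the strength was found by Daniels [2] and the avalanche statistics by Hemmer and Hansen [3]; see [4] for a review. Motivated by force chains in sheared granular media, Dalton, Petri and Pontuale [1] introduced the random fibre bundle model (RFBM), in which the load goes to only $k$ survivors. Their simulations led to three main conclusions.

*i)* The internal loads develop an exponential tail, as in the $q$-model [5], essentially independently of the sharing rule.

*ii)* The yield stress concentrates at a non-zero value as the number $N$ of fibres grows. By comparison with simulations on random networks [6], this was attributed to the lack of spatial correlation.

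*iii)* At a fraction $f$ of the yield stress, avalanche sizes follow $n^{-3/2}e^{-n/n_{co}}$ with $n_{co}\propto(1-f)^{-\gamma}$. The fits gave $\gamma=1.28$ for $k=2$, $1.08$ for $k=4$ and $1.5$ for random proportions, against the mean field value $1$.

To our knowledge, none of these statements has been settled analytically. The closest work is by Lehmann and Bernasconi [7, 8], who describe stochastic redistribution by a branching process whose types are loads. They treat a single cascade in a uniformly prestressed bundle. In the RFBM each avalanche meets the uneven loads left by all earlier ones, so the branching process and its environment must be found together. Self-consistent descriptions of this kind were given for the stationary random neighbour earthquake model in [9, 10].

Here we solve this coupled problem rigorously for exponential thresholds, one of the four laws used in [1]. We prove the convergence in *ii)*, find the true tail in *i)*, and show that $\gamma=1$ in *iii)* for every $k\ge2$. For general thresholds, including all four laws, we show that the limiting strength is positive exactly when $k\ge2$. We use the occupation measure method of Kurtz [11] and standard ideas from multitype branching processes [12].

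Section 2 defines the model. Section 3 treats the internal loads, section 4 the yield point and section 5 the avalanches. Section 6 states what remains open, and two lemmas are proved in the appendix.

## 2. The model and its features

There are $N$ initially unloaded fibres. Their thresholds are independent, with a continuous distribution function $G$ and $G(0)=0$. A fibre breaks when its load reaches its threshold, and then waits in a queue to be discharged.

The sharing rule is a random vector $(W_1,\dots,W_k)$ with $W_i>0$ and $\sum W_i=1$, drawn afresh at each discharge. Equal sharing (ES) means $W_i=1/k$. Random sharing (PQS) means $k=2$ with $W_1$ uniform on $(0,1)$. Put $\kappa=\mathbb E\sum W_i^2$, so that $\kappa<1$ exactly when $k\ge2$.

One step has two parts.

1. *Loading.* If the queue is empty, all intact loads are raised equally until a fibre breaks. This starts a new avalanche.
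2. *Discharge.* A fibre, of load $z$, leaves the queue. The packets $W_1z,\dots,W_kz$ are added to $k$ distinct intact fibres chosen uniformly.

Equal increments express the identical elastic moduli assumed in [1]. The queue may be served in any order determined by the history.

Let $R$ be the number of intact fibres, $t$ the accumulated common increment, $F$ the total load and $\sigma=F/N$ the stress. The yield stress $\sigma_c$ is the stress when too few fibres remain for a discharge. Given the history, the intact thresholds are independent, each conditioned to exceed its fibre's load. We write $O_P$ and $o_P$ for orders in probability, and $c,C$ for positive constants that may change.

### 2.1. An energy estimate

Let $H$ be the sum of the squared loads of the intact and queued fibres. Loading from $F$ to $F'$ adds $(F'^2-F^2)/R$ to $H$. Discharging $z$ onto fibres of loads $x_i$ adds $2z\hat x-\xi z^2$, where $\hat x=\sum W_ix_i$ and $\xi=1-\sum W_i^2$.

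Fix $\sigma,\eta>0$ and consider the discharges made while the stress is at most $\sigma$ and $R\ge\eta N$. There are at most $(1-\eta)N$ of them, and throughout this period
$$H+\sum_j\xi_jz_j^2\le\frac{\sigma^2N}{\eta}+2\sum_jz_j\hat x_j .\tag{1}$$
Given the history, $\mathbb E\xi_j=1-\kappa$, $\mathbb E\hat x_j\le\sigma/\eta$ and $\mathbb E\hat x_j^2\le H/(\eta N)$. Take expectations in (1) and use $\mathbb E\sum z_j\le(N\,\mathbb E\sum z_j^2)^{1/2}$. For $k\ge2$ this gives
$$\mathbb E\sum_jz_j^2=O(N),\qquad \mathbb E\max H=O(N).\tag{2}$$

### 2.2. Avalanches in a fixed environment

Except in Theorem 4, we now assume $k\ge2$ and $G(x)=1-e^{-x}$. A packet $y$ then breaks its target with probability $1-e^{-y}$.

If the targets have independent loads of law $P$, an avalanche is a branching process with mean kernel
$$Mg(z)=\mathbb E\sum_i(1-e^{-W_iz})\,\bar g(W_iz),\qquad \bar g(y)=\int g(x+y)P(dx).$$
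Write $\langle\mu,g\rangle=\int g\,d\mu$ and define
$$u=\sum_{j\ge0}M^j1,\qquad b=\sum_{j\ge0}PM^j,\qquad \chi=\langle P,u\rangle=\langle b,1\rangle .$$
Thus $u(z)$ is the mean size of an avalanche started by a load $z$. If the first load has law $P$, then $b$ is the mean measure of broken loads and $\chi$ is the mean size. The mean measure of packets is $\nu=Sb$, where
$$\langle Sb,g\rangle=\int\mathbb E\sum_i g(W_iz)\,b(dz).$$

We call $P$ *subcritical* if $u$ is everywhere finite. If $g\ge0$ is non-decreasing, so is $Mg$, and $Mg$ increases when $P$ increases stochastically. Let $w_p(z)=(1+z)^p$.

**Lemma 1.** *Consider the laws with $\langle P,e^x\rangle\le K$, and let $p\in[3/2,6]$. There are $L$ and $C$, depending only on $K$ and the sharing rule, for which the following hold.*

*a) Let $0=g_0\le g_1\le\cdots$ be $C^1$ functions with limit $g$, such that $g_{j+1}\le\lambda+Mg_j$ and $0\le g_{j+1}'\le(Mg_j)'$. If $g(L)<\infty$, then $g$ is locally Lipschitz and*
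$$g\le C(\lambda+g(L))\,w_p,\qquad 0\le g'\le C(\lambda+g(L))\,w_1 .$$
*This applies to $g=u$ with $\lambda=1$.*

*b) One has $\sum_jM^jw_p\le C(w_p+u)$ and $\langle b,w_p\rangle\le C\chi$.*

*c) The subcritical laws form a weakly open subset of this class, which contains $\delta_0$.*

## 3. The distribution of internal loads

Let $\mathrm{CP}(\Pi)$ be the compound Poisson law with jump measure $\Pi$. The kinetic equation is
$$P_t=\delta_t*\mathrm{CP}(\Pi_t),\qquad \Pi_t(dy)=e^{-y}\int_0^t\nu_r(dy)\,dr,\tag{3}$$
where $M_t,u_t,b_t,\nu_t$ and $\chi(t)$ are computed from $P_t$. A solution is required to have $\chi(t)<\infty$. Put
$$s(t)=\int_0^t\chi(r)\,dr,\qquad \sigma(t)=\int_0^te^{-s(r)}dr .$$

Any solution increases stochastically with $t$ and satisfies $\langle P_t,e^x\rangle\le e^{t+ks(t)}$. Since $b_r\ge P_r\ge e^{-ks(r)}\delta_r$ and $\max W_i\ge1/k$, the measure $\Pi_t$ dominates a positive multiple of Lebesgue measure on $(0,t/k)$. Let $p_r$ be the density of the absolutely continuous part of $P_r$. Convolution gives, for $t>0$,
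$$p_r\text{ is bounded below on compact subsets of }(t,\infty),\text{ uniformly in }r\in[t/2,t].\tag{4}$$
In particular $P_t$ has unbounded support. As $u_t$ is monotone and $\chi(t)<\infty$, the law $P_t$ is subcritical.

### 3.1. The kinetic equation

**Theorem 1.** *There is $t_c\in(0,\infty)$ such that (3) has a unique solution on $[0,t_c)$ and $\chi(t)\to\infty$ as $t\uparrow t_c$. Moreover $s_c=s(t_c)$ is finite. For $t<t_c$, the bundle reaches the stress $\sigma(t)$ with probability tending to one. At that moment $R/N\to e^{-s(t)}$, and the empirical law of the intact loads tends weakly to $P_t$, both in probability.*

*Proof.* **Uniqueness.** Compare two solutions on a common compact interval, in the norm $\|\mu\|=\int w_2\,d|\mu|$. This norm is submultiplicative under convolution, so $\|P_t-\tilde P_t\|\le C\|\Pi_t-\tilde\Pi_t\|$. From $b=P+bM$ we obtain
$$b-\tilde b=\big[P-\tilde P+\tilde b(M-\tilde M)\big]\sum_jM^j .$$
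Lemma 1 then gives $\|b-\tilde b\|\le C\|P-\tilde P\|$. Equation (3) and Gronwall's inequality imply uniqueness.

**Limit equations.** Give each step the duration $1/R$, and call the elapsed time $s$. A step breaks at most $k+1$ fibres, so $R/N$ is bounded away from zero for bounded $s$. There are at most $N$ steps, so
$$R/N\le1/s+o(1).\tag{5}$$
Each loading adds an independent unit exponential variable to $F$ and breaks a uniformly chosen intact fibre. In particular $F\le2N$ throughout, with probability tending to one.

Let $\mu^N_s$ and $Q^N_s$ be the counting measures of the intact and queued loads, divided by $N$. Let $z^N(s)$ be the load discharged in the current step, and let $\alpha^N(s)$ indicate whether that step includes a loading.

If $g$ and its first two derivatives are bounded, a step changes $\langle\mu^N,g\rangle$ and $\langle Q^N,g\rangle$ by $O(1/N)$ in $L^2$. Their martingale parts are therefore $O_P(N^{-1/2})$, and their drifts per unit $s$ are bounded. The same holds for $t$ and $\sigma$. The bound on $F$ confines both measures to a weakly compact set. By the usual criterion [13], these processes are tight, with continuous limits.

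By (2), the occupation measures $ds\,\delta_{z^N(s)}(dz)$ have second moments $O_P(1)$ on bounded time intervals. Along a subsequence, jointly with the processes above, they converge in law to $ds\,\beta_s(dz)$, and $\alpha^Nds$ converges to $\alpha\,ds$. Here $\beta_s$ is a probability measure and $\langle\beta_s,w_2\rangle$ is locally integrable.

Put $\rho=\langle\mu,1\rangle$ and $P=\mu/\rho$. The mean increments of loading and discharge are bounded continuous functions of $(\mu,z)$. Hence every limit almost surely satisfies, in integrated form,
$$\frac d{ds}\langle\mu,g\rangle=\alpha\langle\mu,g'-g\rangle+\int\langle\mu,e^{-y}g(\cdot+y)-g\rangle\,S\beta(dy),\tag{6}$$
$$\frac{dQ}{ds}=\rho\,(\alpha P+\beta M-\beta),\qquad \frac{dt}{ds}=\alpha,\qquad\frac{d\sigma}{ds}=\alpha\rho .\tag{7}$$
Loading needs an empty queue, so $\alpha=0$ almost everywhere on $\{Q\ne0\}$.

Take $g=e^{-\theta x}$ in (6), divide by $\langle\mu,g\rangle$, and subtract the case $\theta=0$. The law at time $s$ is found to be
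$$P^{(s)}=\delta_{t(s)}*\mathrm{CP}\Big(e^{-y}\int_0^sS\beta_r(dy)\,dr\Big).\tag{8}$$
It is continuous and stochastically increasing in $s$, even during a macroscopic avalanche, and $\langle P^{(s)},e^x\rangle\le e^{(k+1)s}$. Let $s_c$ be the supremum of the times at which it is subcritical. Lemma 1c gives $s_c>0$.

**The subcritical period.** Fix $s_1<s_c$ and let $g$ be the function $u$ of $P^{(s_1)}$. Since $g\le Cw_2$, it may be used in (7). For $s\le s_1$, monotonicity gives $Mg-g\le-1$. Thus $\langle Q,g\rangle$ decreases wherever it is positive, and so $Q=0$.

It follows that $\beta=\alpha P+\beta M$ for almost every $s<s_c$. Since $\langle\beta,u\rangle<\infty$, iteration gives $\beta=\alpha b$ and hence $\alpha=1/\chi$. In the variable $t$, equation (8) becomes (3) on $[0,t_c)$, where $t_c=t(s_c)$. Equation (6) with $g=1$ gives $\rho=e^{-s}$.

**The singularity.** Let $m$ be the mean of $P_t$. Integrate $1$ and $z$ against $b=P+bM$, and use $\langle b,z\rangle=\langle\nu,y\rangle$. Together with (3), this gives
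$$\chi-1=\langle\nu,1-e^{-y}\rangle,\qquad m\chi=\langle\nu,ye^{-y}\rangle,\qquad \frac{dm}{dt}=1+m\chi .\tag{9}$$
Hence $m<1$ and $\sigma=me^{-s}$. Since $\sigma$ is positive and increasing, $t_c\le s_c<\infty$.

For $t\ge t_c/2$ and any non-decreasing $g\ge0$,
$$g(z)\le\frac{\langle P_t,g\rangle}{P_{t_c/2}([z,\infty))}.\tag{10}$$
If $\chi$ stayed bounded, (10) and Fatou's lemma would make $P^{(s_c)}$ subcritical. Lemma 1c would then contradict the definition of $s_c$. So $\chi\to\infty$. By uniqueness, $t_c$ and the solution are deterministic and the same for all subsequences, which proves the convergence. ∎

### 3.2. The tail

Define $\tau_0=1$, $\tau_{j+1}=e^{\tau_j}$ and $\log^*x=\min\{j:\tau_j\ge x\}$. Because $s_c<\infty$, equation (3) also defines the limit law $P_{t_c}$, and (4) holds for it.

**Theorem 2.** *Fix $t\in(0,t_c]$. For large $x$,*
$$c\,x\,k^{\log^*x}\le-\ln P_t((x,\infty))\le C\,x\,k^{\log^*x}\qquad\text{(ES)},$$
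$$-\ln P_t((x,\infty))=x\left(\tfrac12\log^*x+O(1)\right)\qquad\text{(PQS)}.$$

The tail is thus lighter than every exponential, and its form depends on the sharing rule. Since $\log^*x\le3$ for $x\le3\times10^6$, simulations cannot be expected to reveal this.

*Proof.* **Upper bound on the tail.** Let $\psi(\theta)=\ln\langle P_t,e^{\theta x}\rangle$, which is finite at $\theta=1$. Suppose it is finite at some $\theta\ge1$. For $r<t$,
$$M_re^{\theta\cdot}(z)\le e^{\psi(\theta)}\,\mathbb E\sum_ie^{\theta W_iz}\le\tfrac12e^{\theta z}+\tfrac12\Lambda .$$
For ES we may take $\Lambda=k^2e^{2\psi(\theta)}$, because the sum is at most $ke^{\theta z/2}$. For PQS the expected sum is $2(e^{\theta z}-1)/(\theta z)$, and splitting at $\theta z=4e^{\psi(\theta)}$ gives $\Lambda=\exp(4e^{\psi(\theta)})$.

Summing over generations yields $\langle b_r,e^{\theta z}\rangle\le2\chi(r)\Lambda$. Insert this in (3), using $s_c<\infty$ and $\theta t\le\psi(\theta)$:
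$$\psi(k\theta)\le Ce^{2\psi(\theta)}\quad\text{(ES)},\qquad \psi(\theta+1)\le C\exp(4e^{\psi(\theta)})\quad\text{(PQS)}.$$
Replacing $\psi$ by $3\psi+C'$, with $C'$ large, removes the constants. Hence, for some $j_0$, $\psi(k^j)\le\tau_{j+j_0}$ for ES and $\psi(j)\le\tau_{2j+j_0}$ for PQS. Now use $P_t((x,\infty))\le e^{\psi(\theta)-\theta x}$, with the largest $j$ for which the tower is at most $x$.

**Lower bound on the tail.** Let $\pi_r$ be the density of the absolutely continuous part of $\Pi_r$. We first claim that, for large $x$ and uniformly in $\theta\ge0$ and $r\le t$,
$$\pi_r(y)\ge e^{-\theta y}\ \text{ for }|y-\ln^2x|\le2\quad\Longrightarrow\quad p_r(x)\ge e^{-(\theta+3/\ln x)x}.\tag{11}$$
To see this, use exactly $n=\lfloor(x-r)/\ln^2x\rfloor$ jumps. Keep the first $n-1$ within $1/n$ of $(x-r)/n$, so that the last is within $1$ of it. This gives $p_r(x)\ge e^{-ks_c}n^{-2n}e^{-\theta x}$, which proves (11).

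Say that $\mathcal H(X,\theta,r_0)$ holds if $p_r(x)\ge e^{-\theta x}$ for $t+2\le x\le X$ and $r_0\le r\le t$. By (4), for every $X_0$ there is $\theta_0$ such that $\mathcal H(X_0,\theta_0,t/2)$ holds. Assume $\mathcal H(X,\theta,r_0)$ with $X$ large, independently of $\theta$, and put $\delta=1/\ln X$.

For ES, $\nu_r\ge SP_r$ has density at least $p_r(ky)$. Thus $\pi_r(y)\ge\delta e^{-(k\theta+1)y}$ when $r\ge r_0+\delta$ and $t+2\le ky\le X$. Applying (11) for $x\ge X$ gives
$$\mathcal H\big(\exp X^{1/3},\ k\theta+3,\ r_0+\delta\big).$$

For PQS, $\nu_r$ has the non-increasing density $\nu_r(y)=2\int_{z>y}z^{-1}b_r(dz)$, and $\nu_r(2)\ge c$ by (4). For $y\ge2$, consider packets in $[y-1,y]$ that break fibres with loads in $[l+1,l+2]\subset[t+2,X]$. From $b_r\ge b_rM_r$ we get
$$\nu_r(y+l)\ge\nu_r(y)\,\frac{e^{-\theta(l+2)}}{y+l+2}.$$
To reach a large value $y$, iterate this $\lceil y/l\rceil$ times from $2$, with $l=\ln^2y$. The result is
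$$\nu_r(y)\ge\exp\big[-y\big(\theta+3(\theta+1)/\ln y\big)\big].$$
Multiply by $e^{-y}$, integrate over a time $\delta$ and apply (11). This gives
$$\mathcal H\Big(\exp\exp X^{1/3},\ (\theta+1)\Big(1+\frac C{\ln\ln X}\Big),\ r_0+\delta\Big).$$

Iterate from an $X_0$ so large that the increments $\delta$ sum to less than $t/2$. Considering $X_j^{1/4}$ shows that $X_j\ge\tau_j$ for ES and $X_j\ge\tau_{2j}$ for PQS. For ES, $\theta_j\le Ck^j$. For PQS, $\theta_j\le j+C$, because $\sum_j j/\ln\ln X_j<\infty$. Integrating $p_t$ over $[x,x+1]$ completes the proof. ∎

## 4. The yield point

We show that: *i)* the singularity of (3) is the yield point; *ii)* the strength is positive for any thresholds when $k\ge2$; and *iii)* it vanishes when $k=1$.

**Theorem 3.** *For exponential thresholds and $k\ge2$,*
$$\sigma_c\longrightarrow\sigma_\infty=\int_0^{t_c}\exp\Big(-\int_0^t\chi(r)\,dr\Big)dt\qquad\text{in probability}.$$
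*The limit is strictly below the global sharing value $1/e$. If $\kappa\le1/6$, then $\sigma_\infty\ge(1-3\kappa/2)/e$.*

*Proof.* Return to the limit equations. For $s>s_c$, the law $P^{(s)}$ has unbounded support and is not subcritical, so its measure $b$ has infinite mass.

For almost every $s$ with $\alpha>0$ we have $Q_s=0$. At such a time every $\langle Q,g\rangle$ with $g\ge0$ is at a minimum. Apply (7) to a countable determining family of such $g$. This gives $\beta=\alpha P+\beta M$, and hence $\beta\ge\alpha b$, which is impossible for $s>s_c$. So $\alpha=0$ almost everywhere on $(s_c,\infty)$.

The stress at any fixed time $s>s_c$ therefore tends to $\sigma_\infty$. At most $R$ loadings can follow, and by (5) they add at most $1/s+o_P(1)$ to the stress. Letting $s\to\infty$ proves the convergence.

For the bounds, put $Z=\langle b,z^2\rangle/\chi$. By (9), for $0<s<s_c$,
$$1-\frac{dm}{ds}=1-m-\frac1\chi=\frac{\langle\nu,1-e^{-y}-ye^{-y}\rangle}{\chi}\in\Big(0,\frac{\kappa Z}2\Big].\tag{12}$$
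Hence $m<s$ up to and including $s_c$, and so $\sigma_\infty<1/e$.

Let $v$ be the variance of $P$. Integrating $z^2$ against $b=P+bM$ gives $Z\le1+v+3\kappa Z$, while (3) gives $dv/ds\le\kappa Z$. For $\kappa\le1/6$ and $s\le1$, it follows that $Z\le2e^{1/3}<3$. Then (12) gives $m\ge1-3\kappa/2$ at $s=\min(1,s_c)$: integrate it if $s_c>1$, and use $\chi\to\infty$ otherwise. Since $\sigma=me^{-s}$, the lower bound follows. ∎

**Theorem 4.** *a) Let $k\ge2$, let $G$ be continuous with $G(0)=0$, and put $B=\int_0^{1/2}G^{-1}(p)\,dp>0$. Then*
$$\mathbb P\big(\sigma_c>(1-\kappa)B/4\big)\to1 .$$

*b) Let $k=1$. Suppose that $G$ has a density with non-decreasing hazard rate $\zeta=G'/(1-G)$, and that $I=-\int_0^\infty\ln G(x)\,dx$ is finite. Then*
$$\sigma_c\ln N\to I\qquad\text{in probability}.$$

Both parts cover all four threshold laws of [1]. The constant $I$ is $1$ for uniform thresholds, $\pi^2/6$ for exponential thresholds, and $\frac{\sqrt\pi}2\sum_{j\ge1}j^{-3/2}$ for $G=1-e^{-x^2}$. It arises from a product of growth probabilities, as does Holroyd's constant in bootstrap percolation [14].

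*Proof of a).* Use (1) with $\eta=1/2$ and $\sigma=(1-\kappa)B/4$. Put $U=\sum z_j$ and $a=4\sigma/(1-\kappa)$, and insert $z_j^2\ge2az_j-a^2$. Replacing $\xi_j$ and $\hat x_j$ by their conditional means leaves martingales whose predictable variations are $O_P(N)$, by (2). Therefore
$$(1-\kappa)(2aU-a^2N/2)\le2\sigma^2N+4\sigma U+O_P(\sqrt N),$$
which gives $U+\sigma N\le\frac78BN+O_P(\sqrt N)$.

If $\sigma_c\le\sigma$, consider the first moment at which $R<N/2$. Every broken fibre had a load at least equal to its threshold. The discharged loads sum to $U$, and the queued loads to at most $\sigma N$. So $U+\sigma N$ is at least the sum of the $\lfloor N/2\rfloor$ smallest thresholds, which is $(B+o_P(1))N$. This event has probability tending to zero. ∎

*Proof of b).* **Upper bound.** Once the stress has reached $\sigma$, all intact loads are at least $t\ge\sigma$. Avalanches then start at rate at least $\zeta(\sigma)\ge G(\sigma)/\sigma$ per unit of $F$. The $j$th packet of an avalanche is at least $j\sigma$. Since $\zeta$ is non-decreasing, it breaks its target with probability at least $G(j\sigma)$. Each avalanche is therefore fatal with probability at least $\prod_{j\ge1}G(j\sigma)\ge e^{-I/\sigma}$, and
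$$\mathbb P\big(\sigma_c>(1+\varepsilon)\sigma\big)\le\exp\big[-\varepsilon NG(\sigma)e^{-I/\sigma}\big].$$
Finiteness of $I$ implies $\sigma\ln G(\sigma)\to0$ as $\sigma\to0$. So the bound tends to zero for $\sigma=(1+\varepsilon)I/\ln N$.

**Lower bound.** A packet may also collect load left by earlier avalanches, and we control this with a potential. Fix $\varepsilon\in(0,1)$ and $L>0$ with $G(L+\varepsilon)<1$. Define
$$J(x)=-(1-\varepsilon)\int_0^{\min(x,L)}\ln G(y+\varepsilon)\,dy,\qquad t_0=\frac{J(L)}{\ln N},\qquad\varphi=e^{J/t_0}.$$
Then $\varphi(L)=N$. Since $J$ is concave, $\varphi(x+y)\le\varphi(x)\varphi(y)$. Put
$$K=J'(0),\qquad d=1-G(L+\varepsilon)^\varepsilon,\qquad A=2(e^K+1)/d .$$

Call an intact fibre *touched* if it has received a packet. Let $\Phi$ be the sum of $\varphi$ over the touched fibres, plus $A\varphi(y)$ if a load $y$ is queued. Stop when $t=t_0$, $\Phi\ge dN/4$ or $R\le N/2$. For large $N$ we have $t_0<\min(\varepsilon,L)$, and all loads are below $L$ before stopping.

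Consider the discharge of $y$. An untouched target has load at most $t_0$. It breaks with probability at most $G(y+\varepsilon)$, and $\varphi(y+t_0)\le\varphi(y)G(y+\varepsilon)^{\varepsilon-1}$. Untouched targets thus add at most $\varphi(y)[A(1-d)+e^K]$ to $\Phi$ on average. Touched targets add at most $A\varphi(y)\Phi/R\le Ad\,\varphi(y)/2$. The term $A\varphi(y)$ is removed, so the mean change is at most
$$\varphi(y)\,(e^K-Ad/2)\le-1 .$$

During loading, the drift of $\Phi$ per unit $t$ is at most
$$\big(K/t_0+A\zeta(L)\big)\Phi+NAe^K\zeta(L).$$
Let $\mathcal N$ count the discharges. Gronwall's inequality gives $\mathbb E(\Phi+\mathcal N)=O(Nt_0)=o(N)$ at the stopping time. With probability tending to one, the process therefore reaches $t_0$ having lost $o(N)$ fibres, and so $\sigma_c\ge(1-o_P(1))t_0$. Finally, $J(L)\to I$ as $\varepsilon\downarrow0$ and $L$ increases to the end of the support. ∎

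## 5. Critical features

We return to exponential thresholds and $k\ge2$. Put $f=\sigma(t)/\sigma_\infty$, and let $T_f$ be the total size of the branching process of section 2.2 with $P=P_t$. The event that an avalanche has a given size involves finitely many uniformly chosen fibres. By Theorem 1, $T_f$ is therefore the limit in law of the size of the first avalanche after the stress $f\sigma_\infty$.

For $t\ge t_c/2$, put $\beta_t=b_t/\chi(t)$ and $h_t=u_t/\chi(t)$. Lemma 1 and (10) give
$$\langle\beta_t,w_6\rangle\le C,\qquad h_t\le Cw_2,\qquad0\le h_t'\le Cw_1 .\tag{13}$$
As $t\uparrow t_c$, subsequences converge, weakly and locally uniformly respectively. The limits solve
$$\beta_*M_{t_c}=\beta_*,\quad\langle\beta_*,1\rangle=1,\qquad M_{t_c}h=h,\quad\langle P_{t_c},h\rangle=1 .\tag{14}$$

**Lemma 2.** *Equations (14) have exactly one non-negative solution $(\beta_*,h)$ obeying bounds of the form (13). The function $h$ is strictly increasing.*

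Consequently $\beta_t\to\beta_*$ and $h_t\to h$. Let $m_c$ be the mean of $P_{t_c}$, and put $\ell_*(y)=(1-e^{-y})\bar h(y)$. Define the positive constants
$$\Gamma=\iint[h(z+y)-h(z)]\,e^{-y}\,S\beta_*(dy)\,\beta_*(dz),$$
$$D=\int\mathbb E\sum_{i<j}\ell_*(W_iz)\,\ell_*(W_jz)\,\beta_*(dz).$$

**Theorem 5.** *Let $n_{co}=4D\chi^2$. As $f\uparrow1$,*
$$n_{co}\sim\frac{2D}{\Gamma m_c}\,\frac1{1-f}.\tag{15}$$
*If also $n\to\infty$ with $n/n_{co}$ bounded, then*
$$\mathbb P(T_f>n)\sim\frac1{\sqrt{4\pi D}}\int_n^\infty x^{-3/2}e^{-x/n_{co}}\,dx .\tag{16}$$
*Over the whole loading history, as $n\to\infty$,*
$$\int_0^1\mathbb P(T_f>n)\,df\sim\frac{\sqrt{D/\pi}}{\Gamma m_c}\int_n^\infty x^{-5/2}dx .\tag{17}$$

Thus $\gamma=1$ for every $k\ge2$, and the sharing rule affects only the amplitudes.

*Proof.* **The cut-off.** For $t<t'<t_c$, the law $P_{t'}$ is $P_t$ convolved with the law of an increment $Y$. Put $\Delta g=\mathbb Eg(\cdot+Y)-g$, so that $M_{t'}g=M_t(g+\Delta g)$. Integrate $u_{t'}=1+M_{t'}u_{t'}$ against $b_t$, using $b_tM_t=b_t-P_t$. This gives
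$$\chi(t')-\chi(t)=\langle b_t,\Delta u_{t'}\rangle .$$
Divide by $\chi(t)\chi(t')$ and let $t'\uparrow t_c$:
$$1/\chi(t)=\langle\beta_t,\mathbb Eh(\cdot+Y)-h\rangle .$$

Now $Y$ is $t_c-t$ plus a compound Poisson variable with jump measure $e^{-y}\int_t^{t_c}\chi(r)S\beta_r\,dr$. Put $\epsilon=s_c-s(t)$. By (13), the shift contributes $O(t_c-t)$, which is $o(\epsilon)$ because $\chi\to\infty$. A single jump contributes $(\Gamma+o(1))\epsilon$, and multiple jumps contribute $O(\epsilon^2)$. Hence $1/\chi\sim\Gamma\epsilon$.

Since $d\epsilon/dt=-\chi$, we have $d\epsilon^2/dt\to-2/\Gamma$, and so $\chi^{-2}\sim2\Gamma(t_c-t)$. Finally $1-f\sim e^{-s_c}(t_c-t)/\sigma_\infty=(t_c-t)/m_c$. This proves (15).

**The scaling form.** For $0<\lambda\le1$, let $q(z)=1-\mathbb E_ze^{-\lambda T}$, where $T$ is the size of an avalanche started by the load $z$. Put $\omega=\langle P_t,q\rangle$ and $\ell_i=(1-e^{-W_iz})\bar q(W_iz)$. The branching property gives $1-q=e^{-\lambda}\mathbb E\prod(1-\ell_i)$, that is,
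$$q-M_tq=(e^\lambda-1)(1-q)-\Psi,\qquad \Psi=\mathbb E\Big[\prod_i(1-\ell_i)-1+\sum_i\ell_i\Big].\tag{18}$$
Integrating against $\beta_t$,
$$\omega/\chi+\langle\beta_t,\Psi\rangle=(e^\lambda-1)\big(1-\langle\beta_t,q\rangle\big).\tag{19}$$

Truncating the avalanche at successive generations gives iterates that satisfy Lemma 1a. With (10) and $\omega\ge1-e^{-\lambda}$, we obtain $q\le C\omega w_2$ and $0\le q'\le C\omega w_1$. Hence
$$\Psi=\mathbb E\sum_{i<j}\ell_i\ell_j+O(\omega^3w_6).$$
Also $\Psi\ge\mathbb E\ell_1\ell_2\ge c\,\omega^2$ for $z\ge t_c/2$, since $\bar q\ge\omega$. Equation (19) therefore gives $\omega\le C\sqrt\lambda$.

Let $\lambda\to0$ and $t\uparrow t_c$ at arbitrary relative rates. Then (19) gives $\lambda=O(\omega/\chi+\omega^2)=o(\omega)$. By (18) and Lemma 2, $q/\omega\to h$, so $\langle\beta_t,\Psi\rangle\sim D\omega^2$. Thus $D\omega^2+\omega/\chi\sim\lambda$, or
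$$\omega\sim D^{-1/2}\Big(\sqrt{\lambda+1/n_{co}}-\sqrt{1/n_{co}}\Big).$$

Along any sequence with $n/n_{co}\to a\ge0$, take $\lambda=\theta/n$. Then
$$\int_0^\infty e^{-\theta x}\sqrt n\,\mathbb P(T_f>nx)\,dx\longrightarrow\frac{\sqrt{\theta+a}-\sqrt a}{\theta\sqrt D}.$$
The limit is the Laplace transform of $(4\pi D)^{-1/2}\int_x^\infty y^{-3/2}e^{-ay}dy$. Convergence of Laplace transforms implies vague convergence of the corresponding measures [15]. Their densities are monotone and the limit is continuous, so the densities converge pointwise. Taking $x=1$ proves (16).

**The whole history.** The bound $\omega\le C\sqrt\lambda$ gives $\mathbb P(T_f>n)\le Cn^{-1/2}$. Since $\omega\le\chi\lambda$, equation (19) also gives $\omega\ge\chi\lambda-C\chi^3\lambda^2$, whence $\mathbb ET_f^2\le C\chi^3$. For $t\ge t_c/2$ we therefore have
$$\sqrt n\,\mathbb P(T_f>n)\le C\min\big\{1,[n(1-f)]^{-3/2}\big\}.$$
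Earlier times contribute $O(n^{-2})$ to the integral, by stochastic monotonicity. Dominated convergence in the variable $n(1-f)$ now turns (15) and (16) into (17). ∎

## 6. Summary and discussion

For exponential thresholds and $k\ge2$, the infinite RFBM is governed by equation (3). Its singularity gives the yield stress, its load tails differ from exponentials by an iterated logarithm, and its avalanches have the mean field exponents $3/2$, $5/2$ and $\gamma=1$.

For general thresholds, splitting the load guarantees a finite strength. The model with $k=1$ is equally free of spatial correlation, yet it loses its strength logarithmically. The explanation proposed in [1] therefore needs this additional condition.

Theorems 1–3 and 5 use the exponential law, chiefly through the monotonicity in (8), and we have not extended them to other thresholds. The fits of $\gamma$ in [1] used finite bundles and, where stated, uniform thresholds. Theorem 5 does not formally contradict those fits, but it excludes a $k$-dependent exponent common to all threshold laws. The fluctuations of $\sigma_c$ about $\sigma_\infty$, including the log-normal shape seen at small $N$, are not treated here.

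## Appendix

**Proof of Lemma 1.** Let $X$ have law $P$. Then $Mw_p(z)\le\mathbb E\sum(1+X+W_iz)^p$. The ratio of the right side to $w_p(z)$ tends, uniformly in $P$ and $p$, to $\mathbb E\sum W_i^p\le\mathbb E\sum W_i^{3/2}<1$. Hence there are $\vartheta<1$, $L$ and $C_0$ such that
$$Mw_p\le\vartheta w_p+C_0\mathbf 1_{[0,L]}.\tag{A1}$$

a) Put $A=\max\{g(L),\lambda/(1-\vartheta)\}$. Induction gives $g_j\le Aw_p$, by monotonicity on $[0,L]$ and by (A1) beyond $L$. In particular $e^{-y}\bar g_j(y)\le A_1:=CA$.

With $y_i=W_iz$,
$$(Mg_j)'(z)=\mathbb E\sum_iW_i\Big[e^{-y_i}\bar g_j(y_i)+(1-e^{-y_i})\overline{g_j'}(y_i)\Big].$$
If $g_j'\le A_1(K_1+z)$, this is at most
$$A_1\big[1+(1-e^{-z})(K_1+\mathbb EX)+\kappa z\big].$$
Choose $K_1$ so that $1+\mathbb EX\le K_1e^{-z}+(1-\kappa)z$ for all $z\ge0$. The bound on $g_j'$ then propagates by induction and passes to the limit.

b) Apply $M^j$ to (A1) and sum over $j$, to get $(1-\vartheta)\sum M^jw_p\le w_p+C_0u$. Then integrate against $P$.

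c) For $P=\delta_0$ we have $M1\le z$, $Mz\le\kappa z^2$ and $Mz^2\le\kappa z^2$, so $u$ is finite.

Now let $P$ be subcritical and put $g=w_2+C_0u$. By (A1), $Mg\le g-(1-\vartheta)w_2$. Let $\tilde P\to P$ weakly within the class. Since $g$ is continuous and of polynomial growth, $\tilde Mg\to Mg$ locally uniformly. Moreover $|\tilde Mg-Mg|\le Cw_{3/2}$, because $u\le Cw_{3/2}$ and the terms in $z^2$ cancel. For $\tilde P$ close to $P$, it follows that $\tilde Mg\le g-(1-\vartheta)/2$. Hence $\tilde u\le2g/(1-\vartheta)$. ∎

**Proof of Lemma 2.** Existence was shown in section 5. Write $M=M_{t_c}$. Since $\bar h\ge1$ is non-decreasing, $h=Mh$ is strictly increasing and positive on $(0,\infty)$.

By (4), for $z>0$ the measure $M(z,\cdot)$ charges every subset of $(z+t_c,\infty)$ of positive Lebesgue measure. Every non-zero invariant measure has the same property on some half-line, so no two of them are mutually singular.

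If $\beta_*$ and $\tilde\beta$ both solve (14), the measures $\eta_\pm=(\beta_*-\tilde\beta)^\pm$ satisfy $\eta_\pm\le\eta_\pm M$. Integrating $h$ forces equality. They are therefore invariant, mutually singular and of equal mass, so both vanish.

The Markov kernel $M(z,dz')h(z')/h(z)$ has a stationary law proportional to $h\beta_*$. This law is ergodic, since a non-trivial invariant set would give a second solution $\beta_*$. If $\tilde h$ is another solution, then $\tilde h/h$ is an integrable harmonic function, and so equals a constant $c$ almost everywhere. By continuity, $g=\tilde h-ch$ vanishes on the support $E$ of $\beta_*$.

The set $E$ contains a half-line $[L_1,\infty)$. By invariance, $X+W_iz\in E$ almost surely whenever $z\in E$ and $X$ has law $P_{t_c}$. The distance $d$ to $E$ therefore satisfies $d(X+W_iz)\le W_id(z)$ for all $z$. Hence
$$Md(z)\le(1-e^{-z})\,d(z)\le(1-e^{-L_1})\,d(z).$$
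Since $g$ is locally Lipschitz, $|g|\le Cd$. Thus $|g|=|M^jg|\le CM^jd\to0$, and the normalization gives $c=1$. ∎
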